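\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\avg}{avg}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp curvature thresholds for $J$-curves and minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal form of $\epsilon$-regularity for the second fundamental form $B$. Suppose a minimal surface in $\R^N$ passes through the center of a ball of radius $r$ and has no boundary in the ball, and let $t$ be the value of $r|B|$ at the center. We prove that the integral of $|B|^2$ over the ball is at least $4\pi\big(1-(\sqrt{4+t^2}-1)^{-1}\big)$, with equality for $t>0$ only on a complex parabola. No assumption is made on topology, orientability, area or codimension. We also give the sharp inequality for intrinsic balls. It follows that the optimal small-scale threshold in Fish's curvature estimate for $J$-curves is $(3-\sqrt5)\pi$ in every almost Hermitian manifold of dimension at least four. At a Lagrangian boundary the threshold is halved, and the Lagrangian need not be totally geodesic.
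\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A $J$-curve which bends sharply at a point carries a definite amount of total curvature near that point. Fish proved this in the following form \cite[Theorem C]{F1}. For immersed $J$-curves $u:S\to M$ in a compact almost Hermitian manifold, and points at a fixed distance from $\partial M$, there is $\hbar>0$ such that for $0<r<\hbar$
\begin{equation}\label{eq:Fish}
|B(\zeta)|\geq \frac1r\qquad\Longrightarrow\qquad \int_{u^{-1}(\mathcal B_r(u(\zeta)))}|B|^2\geq\hbar .
\end{equation}
He proved the same for curves with boundary on a totally geodesic Lagrangian. The interior estimate confines curvature concentration to finitely many points in his target-local compactness theorem \cite{F2}. Its model is the estimate of Choi and Schoen \cite{CS} for minimal surfaces, which Bourni and Tinaglia \cite{BT} extended to surfaces with small mean curvature. In all of these results the threshold is an unspecified small constant.

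For minimal surfaces more is known. The blow-up arguments of Anderson \cite{An} and White \cite{W1}, \cite[\S3]{W2} bound $r|B(\zeta)|$ as soon as the total curvature stays below that of every complete nonflat minimal surface. For orientable surfaces of arbitrary codimension this means $\int|B|^2<4\pi$, by Chern and Osserman \cite{CO}. So the number $4\pi$ is classical, but these arguments give no value for the bound. Sharp curvature bounds are known for minimal graphs over a disc \cite{KM,KZ}, where the hypothesis is of a different kind. Here we determine the exact relation between $r|B(\zeta)|$ and the total curvature, over the whole range of both.

\subsection{Statement of results}
Given an immersed surface $u:S\to M$ and $\zeta\in S$, let $S_r(\zeta)$ be the component of $u^{-1}(\mathcal B_r(u(\zeta)))$ containing $\zeta$, and let $\mathcal D_r(\zeta)\subset S_r(\zeta)$ be the intrinsic ball. Write $\E(\Omega)=\int_\Omega|B|^2$. Define $\Phi,\Psi:[0,\infty)\to[0,4\pi)$ by
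\[
\Phi(t)=4\pi\Big(1-\frac1{\sqrt{4+t^2}-1}\Big),\qquad
\Psi\big(v\sqrt{1+v^2}+\arsinh v\big)=\frac{4\pi v^2}{1+v^2}\quad(v\geq0).
\]
Both are increasing bijections. A \emph{parabola} in $\R^N$ is a surface congruent to $\{(z,bz^2):z\in\C\}\subset\C^2\times\{0\}$ for some $b>0$. Its \emph{vertex} is the point $z=0$.

Our main result is Euclidean, and it does not require the surface to be holomorphic.

\begin{thmA}
Let $u:S\to\R^N$ be a minimal immersion of a surface without boundary, and suppose that $S_r(\zeta)$ has compact closure. Then
\[
\E\big(S_r(\zeta)\big)\geq\Phi\big(r|B(\zeta)|\big).
\]
Equivalently, if $\E=\E(S_r(\zeta))<4\pi$, then
\[
r^2|B(\zeta)|^2\leq\frac{\E\,(16\pi-3\E)}{(4\pi-\E)^2}.
\]
If $B(\zeta)\neq0$, equality holds exactly when $u$ maps $S_r(\zeta)$ diffeomorphically onto the part in $\mathcal B_r(u(\zeta))$ of a parabola with vertex $u(\zeta)$.
\end{thmA}

The intrinsic counterpart is easier. It gives the best constant in White's estimate in arbitrary codimension.

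\begin{thmB}
Let $u:S\to\R^N$ be a minimal immersion of a surface without boundary, and suppose that $\mathcal D_r(\zeta)$ has compact closure. Then
\[
\E\big(\mathcal D_r(\zeta)\big)\geq\Psi\big(r|B(\zeta)|\big).
\]
Equality holds at the vertex of a parabola.
\end{thmB}

At small scales the same functions govern $J$-curves, whether or not $J$ is integrable or the fundamental form is closed.

\begin{thmC}
Let $(M,J,g)$ be a compact almost Hermitian manifold, let $\mathcal K\subset M\setminus\partial M$ be compact, and let $\eta>0$. There is $r_0>0$, depending only on these data, with the following property. If $u:S\to M$ is an immersed $J$-curve without boundary, $u(\zeta)\in\mathcal K$, $r<r_0$, and $S_r(\zeta)$ has compact closure, then with $t=r|B(\zeta)|$
\[
\E\big(S_r(\zeta)\big)\geq\Phi(t)-\eta,\qquad \E\big(\mathcal D_r(\zeta)\big)\geq\Psi(t)-\eta .
\]
If $\dim M\geq4$, then neither $\Phi(t)$ nor $\Psi(t)$ can be increased, for any $t>0$ and near any interior point of $M$.
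\end{thmC}

The curves of \cite{F1} satisfy these hypotheses once $u^{-1}(\partial M)$ is deleted. Thus for small $r$ the threshold on the right of \eqref{eq:Fish} may be any number below
\[
\Phi(1)=(3-\sqrt5)\pi\approx 2.400,
\]
and no number above it. The two inequalities also hold, with the same proof, for minimal surfaces in a compact Riemannian manifold.

\begin{thmD}
Let $(M,J,g)$, $\mathcal K$ and $\eta$ be as in Theorem C. Let $L\subset M$ be a compact embedded Lagrangian with $\partial L=L\cap\partial M$, not necessarily totally geodesic. There is $r_0>0$ with the following property. If $u:S\to M$ is an immersed $J$-curve with $u(\partial S)\subset L$, $u(\zeta)\in\mathcal K$, $r<r_0$, and $S_r(\zeta)$ has compact closure, then with $t=r|B(\zeta)|$
\[
\E\big(\mathcal D_r(\zeta)\big)\geq\tfrac12\Psi(t)-\eta .
\]
If also $u(\zeta)\in L$, then
\[
\E\big(S_r(\zeta)\big)\geq\tfrac12\Phi(t)-\eta .
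\]
Both bounds are attained, with $\eta=0$, by half of a parabola in $(\C^2,\R^2)$.
\end{thmD}

Three questions are not settled here. We give no rate for $r_0$ in terms of $\eta$. In $\R^3$, Theorems A and B hold but we do not claim that they are optimal. Finally, for extrinsic balls centered near $L$ but not on it, Theorem D only places the best bound between $\frac12\Psi(t)$ and $\frac12\Phi(t)$. At $t=1$ these numbers are about $1.184$ and $1.200$.

\subsection{Applications}
If $\xi\in S_{r-\sigma}(\zeta)$, then $S_\sigma(\xi)\subset S_r(\zeta)$. Applying Theorem C at $\xi$, with a slightly larger $\mathcal K$, gives for every $c>0$ and all small $r$
\[
\E\big(S_r(\zeta)\big)\leq\Phi(c)-\eta\qquad\Longrightarrow\qquad
\max_{0\leq\sigma\leq r}\Big(\sigma^2\sup_{S_{r-\sigma}(\zeta)}|B|^2\Big)\leq c^2 .
\]
This is the $\epsilon$-regularity theorem \cite[Theorem 5]{F1} with its best constant. Letting $c\to\infty$, each point at which the curvature of a sequence of immersed $J$-curves blows up absorbs at least $4\pi$ of total curvature in the interior, and at least $2\pi$ at a Lagrangian boundary. For closed simple curves, Zhang \cite{Z} has recently bounded the total curvature available in terms of area alone.

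\subsection{Method}
Theorem A comes from two estimates for the solution $U$ of $\Delta U=|B|^2$ which vanishes on the boundary. Section \ref{sec:iso} bounds $-U$ from above by the total curvature. Lemma \ref{lem:iso} there is the isoholonomic inequality for projective space (cf.\ \cite{Mo}). Its use on level sets follows the method of \cite{Su} for the Liouville equation, and isoperimetric inequalities for the Gauss map appear in \cite{BdC}.

Section \ref{sec:extrinsic} bounds $-U(\zeta)$ from below by $r|B(\zeta)|$, and this is the main new step. We pass from the minimal surface to a holomorphic disc in a complex ball. Forstneri\v c and Kalaj \cite{FK} used the related lift to the tube over the real ball. Lemma \ref{lem:schwarz} is an iterated, vector-valued form of Dyakonov's reverse Schwarz--Pick inequality \cite{Dy}; see \cite{Os,Ka} for pointwise boundary Schwarz lemmas. Section \ref{sec:J} transfers the results to $J$-curves by rescaling.

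\section{Preliminaries}
This section fixes conventions and computes the extremal example.

\subsection{Definitions and notation}
As in \cite{F1}, $(M,J,g)$ is \emph{almost Hermitian} if $J$ is an isometry of $g$, and $L$ is \emph{Lagrangian} if $JTL=TL^\perp$. All data are smooth. Surfaces carry the induced metric, and $|B|^2=\sum_{i,j}|B(e_i,e_j)|^2$ for an orthonormal tangent frame. A minimal surface in $\R^N$ is real analytic, has Gauss curvature $K=-\frac12|B|^2$, and satisfies
\begin{equation}\label{eq:half}
|B(\tau,e_1)|^2+|B(\tau,e_2)|^2=\tfrac12|B|^2
\end{equation}
for each unit tangent vector $\tau$.

On $\C^N$, $\la\cdot,\cdot\ra$ is the Hermitian product and $a\cdot b$ is the complex bilinear product. Note that
\begin{equation}\label{eq:re}
|\sqrt2\re a|^2=|a|^2+\re(a\cdot a).
\end{equation}
The unit disc is $\D$. For functions on $\partial\D$, $\avg$ is the mean and $\|\cdot\|$ is the corresponding $L^2$ norm. For $q\geq0$ let $\M(q)=\exp(\avg\log q)$. This geometric mean is multiplicative, and Jensen's inequality gives
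\begin{equation}\label{eq:jensen}
\M(q)\leq\avg q,\qquad \M(1+q)\geq1+\M(q),\qquad \M(|h|)\geq|h(0)|,
\end{equation}
the last for holomorphic $h$ in the Hardy space $H^1$.

\subsection{The parabola}\label{sec:parabola}
The curve $(z,bz^2)$ has metric $(1+4b^2|z|^2)|dz|^2$, and $|B|=4b$ at its vertex. The disc $2b|z|<v$ has total curvature $4\pi v^2/(1+v^2)$. It is both an extrinsic and an intrinsic ball about the vertex, with radii
\[
\frac{v\sqrt{4+v^2}}{4b}\qquad\text{and}\qquad\frac{v\sqrt{1+v^2}+\arsinh v}{4b}
\]
respectively. Since $\Phi(v\sqrt{4+v^2})=4\pi v^2/(1+v^2)$, equality holds in Theorems A and B. The half $\im z\geq0$ has boundary on $\R^2$ and gives equality in Theorem D.

\section{An isoperimetric inequality}\label{sec:iso}
Here we prove an isoperimetric inequality for total curvature which is insensitive to topology, and apply it to two functions. All surfaces in this section are minimal in $\R^N$.

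\subsection{Level sets}
\begin{lemma}\label{lem:iso}
Let $\Omega$ be a compact surface with smooth boundary, and suppose $\alpha=\E(\Omega)/4\pi\leq1$. Then
\[
\frac12\int_{\partial\Omega}|B|\geq2\pi\sqrt{\alpha(1-\alpha)}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda(\theta)=\sqrt{\theta(2\pi-\theta)}$ on $[0,2\pi]$, extended periodically. It is a concave nondecreasing function of the distance from $\theta$ to $2\pi\mathbb Z$ which vanishes at $0$. Hence it is even and subadditive.

Let $\theta_i$ be the total geodesic curvature of the $i$th boundary curve. By Gauss--Bonnet, $\sum\theta_i\equiv2\pi\alpha$ modulo $2\pi$. So it suffices to show that the integral $\ell$ of $\frac12|B|$ over this curve is at least $\Lambda(\theta_i)$.

The tangent and the conormal orient $T\Omega$ along the curve. Take a parallel orthonormal frame $e_1,e_2$ along it, and put $Z=(e_1+ie_2)/\sqrt2\in\C^N$. Then $|Z|=1$. The derivative of $Z$ is normal to the surface, and by \eqref{eq:half} the path $Z$ has length $\ell$. Parametrize it on $[0,1]$ with constant speed. Then $\la Z',Z\ra=0$ and $Z(1)=e^{i\theta}Z(0)$, where $\theta\in[0,2\pi)$ is congruent to $\pm\theta_i$. Expand $Z(s)=\sum_kc_ke^{i\nu_ks}$ with $\nu_k=\theta+2\pi k$. We have
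\[
\sum|c_k|^2=1,\qquad\sum\nu_k|c_k|^2=0,\qquad\sum\nu_k^2|c_k|^2=\ell^2 .
\]
Summing $(\nu_k-\theta)(\nu_k-\theta+2\pi)\geq0$ against $|c_k|^2$ gives $\ell^2\geq\theta(2\pi-\theta)$.
\end{proof}

\begin{lemma}\label{lem:level}
Let $\varphi$ be a Lipschitz function on a surface without boundary, with $\{\varphi\leq s\}$ compact for $s<s_0$. Put
\[
\alpha(s)=\frac1{4\pi}\E(\{\varphi<s\}),\qquad I(s)=\int_{\{\varphi<s\}}|\nabla\varphi|^2,
\]
and suppose $\alpha(s)<1$ for $s<s_0$. Then $4\pi\alpha(1-\alpha)\leq\alpha'I'$ for almost every $s<s_0$.
\end{lemma}

\begin{proof}
Suppose first that $\varphi$ is smooth. Apply Lemma \ref{lem:iso} at regular values. The coarea formula and Cauchy--Schwarz give, for $a<b<s_0$,
\[
\int_a^b2\pi\sqrt{\alpha(1-\alpha)}\,ds\leq\frac12\int_{\{a<\varphi<b\}}|B||\nabla\varphi|
\leq\sqrt{\pi\big(\alpha(b)-\alpha(a)\big)\big(I(b)-I(a)\big)} .
\]
For Lipschitz $\varphi$, approximate by smooth functions, uniformly and in $W^{1,2}$ on a larger sublevel set. The inequality persists whenever $\{\varphi=a\}$ and $\{\varphi=b\}$ have measure zero, which excludes only countably many levels. Divide by $b-a$ and let $b\to a$.
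\end{proof}

\subsection{The potential of the curvature}
\begin{proposition}\label{prop:potential}
Let $S$ be compact and connected with smooth boundary, and suppose $0<\E(S)<4\pi$. Let $\Delta U=|B|^2$ on $S$ and $U=0$ on $\partial S$. Then
\[
1\leq e^{-U}\leq\frac{4\pi}{4\pi-\E(S)} .
\]
\end{proposition}

\begin{proof}
By the maximum principle $U<0$ in the interior, so Lemma \ref{lem:level} applies with $\varphi=U$ and $s_0=0$. For almost every $s$,
\[
I'(s)=\int_{\{U=s\}}|\nabla U|=\int_{\{U<s\}}\Delta U=4\pi\alpha(s).
\]
By analyticity $B$ vanishes on no open set, so $\alpha(s)>0$ for $s>\min U$. Thus $\alpha'\geq1-\alpha$ almost everywhere on $(\min U,0)$. The nondecreasing function $-\log(1-\alpha)$ therefore grows by at least $-\min U$ on this interval.
\end{proof}

\subsection{Intrinsic balls}
\begin{proof}[Proof of Theorem B]
We may assume $B(\zeta)\neq0$ and $\E(\mathcal D_r(\zeta))<4\pi$. Apply Lemma \ref{lem:level} to the distance from $\zeta$, so that $I(s)$ is the area of $\mathcal D_s(\zeta)$.

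In geodesic polar coordinates the area element before the cut locus is $j\,ds\,d\theta$, where
\[
j(s,\theta)=s+\int_0^s(s-\sigma)\,|K|\,j(\sigma,\theta)\,d\sigma .
\]
Let $\Theta_s$ be the set of directions whose cut distance exceeds $s$; it decreases with $s$. The function $\alpha$ is absolutely continuous. Almost everywhere, $2\pi\alpha'(s)=\int_{\Theta_s}|K|j\,d\theta$ and
\[
I'(s)=\int_{\Theta_s}j\,d\theta\leq2\pi s+2\pi\int_0^s(s-\sigma)\alpha'(\sigma)\,d\sigma=2\pi\ell(s),
\]
where $\ell(s)=\int_0^s(1+\alpha)$. With $v=\sqrt{\alpha/(1-\alpha)}$, Lemma \ref{lem:level} becomes $v'/v\geq1/\ell$. Hence
\[
\big(\log(v\sqrt{1+v^2})\big)'=(1+\alpha)\frac{v'}v\geq\frac{\ell'}\ell .
\]
As $s\to0$ we have $v\sim\frac12|B(\zeta)|s$ and $\ell\sim s$. It follows that $v\sqrt{1+v^2}\geq\frac12|B(\zeta)|\ell$, and therefore $2\sqrt{1+v^2}\,v'\geq|B(\zeta)|$. Integrating over $(0,r)$ gives
\[
r|B(\zeta)|\leq v(r)\sqrt{1+v(r)^2}+\arsinh v(r),
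\]
which is the assertion.
\end{proof}

\section{Extrinsic balls}\label{sec:extrinsic}
We now prove Theorem A. We first encode the surface by holomorphic functions on $\D$ and reduce the theorem to Proposition \ref{prop:main}. The last two subsections prove that proposition.

\subsection{Holomorphic data}\label{sec:data}
Let $u:S\to\R^N$ be a compact connected minimal surface with smooth boundary. Assume that $|u|<1$ in the interior, $|u|=1$ on $\partial S$, $u(\zeta)=0$ and $B(\zeta)\neq0$. Let $U\leq0$ solve $\Delta U=|B|^2$ with zero boundary values, and put $T=-U(\zeta)$.

The interior of $S$ carries bounded nonconstant harmonic functions, so it has a conformal universal covering $\Pi$ by $\D$, with $\Pi(0)=\zeta$. We use the classical fact that $\Pi$ extends smoothly, as a local diffeomorphism, to an open subset of $\partial\D$ of full measure, which it maps to $\partial S$. (After passing to the orientation cover, the covering group is a finitely generated Fuchsian group of the second kind, and its limit set has measure zero.) Boundary values are always taken on this subset.

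The map $X=u\circ\Pi$ is conformal and harmonic, and $|X|=1$ on $\partial\D$. Thus
\[
X=\sqrt2\re f,\qquad f=\sum_{k\geq1}a_kz^k,\qquad f'\cdot f'=0,\qquad\sum|a_k|^2=1,
\]
and the induced metric is $|f'|^2|dz|^2$. Superscripts $\top$ and $\perp$ will denote components along and orthogonal to the \emph{fixed} tangent plane at $\zeta$, whose complexification is spanned by $a_1$ and $\bar a_1$. Since $a_1\cdot a_1=a_1\cdot a_2=0$, the vector $a_2^\top$ is a multiple of $a_1$. Set
\begin{gather*}
R=|a_1|,\qquad a=a_2^\perp,\qquad m=|a|^2,\qquad m_0=|a_2^\top|^2,\qquad\mu=R^2+2m,\\
y=1-R^2,\qquad d=y-m=m_0+\sum_{k\geq3}|a_k|^2 .
\end{gather*}
Since $X^\perp=\sqrt2\re(az^2)+O(|z|^3)$, we have
\begin{equation}\label{eq:B}
|B(\zeta)|^2=16m/R^4 .
\end{equation}
In particular $y\geq m>0$.

Next define a Cayley transform of $f$ by
\[
w=1-\tfrac12f\cdot f,\qquad F=\frac{(f,\,1-w)}{w}:\D\to\C^{N+1}.
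\]
By \eqref{eq:re}, $2\re w-1=1-|X|^2+|f|^2>0$, and consequently
\begin{equation}\label{eq:cayley}
1-|X|^2=|w|^2\,(1-|F|^2).
\end{equation}
So $F$ maps $\D$ into the unit ball, and $|F|=1$ on $\partial\D$. Also $w\in H^1$ and $w=1+O(z^4)$, so $F=(a_1z+a_2z^2,0)+O(z^3)$.

Finally put $P=R^2e^T$. By the Gauss equation, $\log P+U\circ\Pi-\log|f'|^2$ is harmonic, and it vanishes at $0$. Write it as $\log|h|^2$ with $h$ holomorphic and $h(0)=1$. Then $\psi=hf'$ satisfies
\[
\psi\cdot\psi=0,\qquad|\psi|^2=Pe^{U\circ\Pi}\leq P,\qquad|\psi|^2=P\ \text{ on }\partial\D .
\]
Write $\psi=a_1+2az+\chi$. Then $\chi(0)=0$ and $\chi'(0)$ is a multiple of $a_1$. With
\[
\delta_\top=\|\chi^\top\|^2,\qquad\delta_\perp=\|\chi^\perp\|^2,\qquad\delta=\delta_\top+\delta_\perp,
\]
we obtain
\begin{equation}\label{eq:P}
P=R^2+4m+\delta,\qquad|a\cdot a|\leq\tfrac12R\sqrt\delta .
\end{equation}
The first relation is Parseval's identity. The second follows from the $z^2$ coefficient of $\psi\cdot\psi=0$, which reads $4a\cdot a+a_1\cdot\chi''(0)=0$.

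\begin{lemma}\label{lem:h}
The function $h$ is bounded.
\end{lemma}

\begin{proof}
The flat metric $P|h|^{-2}|dz|^2$ is $e^{-U\circ\Pi}$ times the induced metric, so it dominates the induced metric. In this metric, a path from $z_0$ which leaves every compact subset of $\D$ has length at least $1-|X(z_0)|$. Indeed, if its length is finite, its projection converges to a point of $\partial S$. The exponential map of the flat metric at $z_0$ is therefore a holomorphic map from a disc of radius $1-|X(z_0)|$ into $\D$. Its derivative at the center has modulus $|h(z_0)|/\sqrt P$. The Schwarz--Pick lemma gives
\[
\big(1-|X(z_0)|\big)|h(z_0)|\leq\sqrt P\,(1-|z_0|^2).
\]
On the other hand $|w|\geq\frac12$ and $|F(z)|\leq|z|$, so \eqref{eq:cayley} gives $1-|X|^2\geq\frac14(1-|z|^2)$. Hence $|h|\leq8\sqrt P$.
\end{proof}

The numbers $d$ and $\delta$ both vanish on a parabola. The key estimate compares them.

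\begin{proposition}\label{prop:main}
We have $\delta\geq\frac43d$ and $\delta\geq4md/\mu$.
\end{proposition}

\begin{proof}[Proof of Theorem A]
In the situation above, \eqref{eq:P} and Proposition \ref{prop:main} give
\[
(P-R^2)(P+3R^2)=16m(R^2+m)+4\mu\delta+\delta^2\geq16m+\delta^2,
\]
because $R^2+m+d=1$. Dividing by $R^4$ and using \eqref{eq:B}, we get
\begin{equation}\label{eq:lower}
(e^T-1)(e^T+3)\geq|B(\zeta)|^2+\delta^2/R^4 .
\end{equation}

Now let $u$ be as in the theorem. We may assume $u(\zeta)=0$, $B(\zeta)\neq0$ and $\E=\E(S_r(\zeta))<4\pi$. Let $s<r$ be a regular value of $|u|$, and apply the above to $u/s$ on the closure of $S_s(\zeta)$. Proposition \ref{prop:potential} gives $e^T\leq4\pi/(4\pi-\E)$. With a subscript $s$ to record the dependence on $s$, \eqref{eq:lower} yields
\[
s^2|B(\zeta)|^2+\frac{\delta_s^2}{R_s^4}\leq\frac{\E\,(16\pi-3\E)}{(4\pi-\E)^2}.
\]
Letting $s\to r$ proves the inequality.

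Suppose equality holds. Then $\delta_s\to0$, and so $d_s\to0$. By \eqref{eq:B} and $R_s^2+m_s\to1$, both $R_s$ and $m_s$ have positive limits. Along a subsequence, $f_s$ converges in $H^2$ to a map $a_1z+az^2$, and $a\cdot a=0$ by \eqref{eq:P}. So $X_s$ converges smoothly on compact sets to an immersion into a parabola with vertex $0$. In particular the sets $\Pi_s(\{|z|\leq\frac12\})$ eventually contain a fixed neighborhood of $\zeta$, which $u/r$ must then map into that parabola. By analyticity, $u/r$ maps all of $S_r(\zeta)$ into it. This map is a proper local diffeomorphism onto the part of the parabola in the unit ball, which is a disc. Hence it is a diffeomorphism. The converse was checked in Section \ref{sec:parabola}.
\end{proof}

\subsection{A boundary Schwarz lemma}
If a map $\varphi$ on $\D$ has modulus one on $\partial\D$, and is smooth up to an open subset of $\partial\D$ of full measure, define on that subset
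\[
q[\varphi](z)=\lim_{\rho\to1}\frac{1-|\varphi(\rho z)|^2}{1-\rho^2}.
\]
Thus $q[X]=\la X_\rho,X\ra$, where $X_\rho$ is the radial derivative.

\begin{lemma}\label{lem:schwarz}
The number $\gamma=d-m_0/y$ is nonnegative, and $\M(q[X])\geq1+y+\gamma$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a holomorphic map as above, with values in the open unit ball, and let $b=\varphi(0)$. The standard automorphism $\Theta$ of the ball which exchanges $b$ and $0$ satisfies
\[
1-|\Theta(x)|^2=\frac{(1-|b|^2)(1-|x|^2)}{|1-\la x,b\ra|^2}.
\]
Its differential at $b$ is multiplication by $-(1-|b|^2)^{-1}$ on $\C b$, and by $-(1-|b|^2)^{-1/2}$ on the orthogonal complement \cite[Theorem 2.2.2]{Ru}. Write $\Theta\circ\varphi=z\hat\varphi$. Then $|\hat\varphi|\leq1$ by the Schwarz lemma, $|\hat\varphi|=1$ on $\partial\D$, and
\[
q[\varphi]=\frac{|1-\la\varphi,b\ra|^2}{1-|b|^2}\,\big(1+q[\hat\varphi]\big).
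\]
By \eqref{eq:jensen},
\begin{equation}\label{eq:schur}
\M(q[\varphi])\geq\big(1-|\varphi(0)|^2\big)\big(1+\M(q[\hat\varphi])\big).
\end{equation}
In particular $\M(q[\varphi])\geq1-|\varphi(0)|^2$. This last inequality also holds for constant maps of modulus one, so it applies to $\hat\varphi$.

Take $\varphi=F/z$. Then $\varphi(0)=(a_1,0)$ and $\varphi'(0)=(a_2,0)$, so
\[
|\hat\varphi(0)|^2=\frac{m_0}{y^2}+\frac my,\qquad\text{that is,}\qquad y\big(1-|\hat\varphi(0)|^2\big)=\gamma .
\]
Hence $\gamma\geq0$, and \eqref{eq:schur} gives $\M(q[\varphi])\geq y+\gamma$. Finally $q[X]=|w|^2(1+q[\varphi])$ by \eqref{eq:cayley}, and $w(0)=1$. The lemma follows from \eqref{eq:jensen}.
\end{proof}

\subsection{The key estimate}
\begin{proof}[Proof of Proposition \ref{prop:main}]
On $\partial\D$ define
\[
\omega=\frac{|h|}h,\qquad V=|h|X_\rho=\sqrt2\re(\omega z\psi),\qquad A=\sqrt2\re(a_1z),\qquad Y=2X-A,
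\]
and put $\varepsilon=\|\omega-1\|$ and $\beta=\|Y-V\|$. By \eqref{eq:re}, $|V|^2=P$. Lemmas \ref{lem:h} and \ref{lem:schwarz}, together with \eqref{eq:jensen}, give
\begin{equation}\label{eq:VX}
1+y+\gamma\leq\M(|h|)\,\M(q[X])\leq\avg\la V,X\ra\leq\sqrt P .
\end{equation}

\smallskip
\noindent\emph{Step 1: the basic inequality.}
Since $\avg\la X,A\ra=\|A\|^2=R^2$, we have $\|Y\|^2=4-3R^2$. From $2X=Y+A$ we therefore get
\[
4\avg\la V,X\ra=P+4-3R^2-\beta^2+2\avg\la V,A\ra .
\]
Moreover
\[
\la V,A\ra=\re\big(\omega\,(\bar a_1+z^2a_1)\cdot\psi\big)=\re\big(\omega\,(R^2+G)\big),\qquad G=(\bar a_1+z^2a_1)\cdot\chi^\top .
\]
The function $G$ is bounded and holomorphic with $G(0)=0$, so $\avg G=0$. As $|\bar a_1+z^2a_1|^2=2R^2$ on $\partial\D$, we have $\|G\|\leq R\sqrt{2\delta_\top}$. Also $\avg\re\omega=1-\frac12\varepsilon^2$. Thus
\[
2\avg\la V,A\ra\leq2R^2-R^2\varepsilon^2+2R\varepsilon\sqrt{2\delta_\top}.
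\]
Combining this with \eqref{eq:VX} and \eqref{eq:P} gives
\begin{equation}\label{eq:basic}
\delta\geq4d+4\gamma+\beta^2+R^2\varepsilon^2-2R\varepsilon\sqrt{2\delta_\top}.
\end{equation}
The last two terms together are at least $-2\delta$, so $3\delta\geq4d$. This is the first assertion. It implies the second when $m\leq R^2$, since then $m/\mu\leq\frac13$.

For the rest of the proof assume that $m>R^2$, and suppose for a contradiction that $\delta<4md/\mu$.

\smallskip
\noindent\emph{Step 2: a bound for $\varepsilon$.}
By \eqref{eq:VX} we have $P\geq(1+y)^2$, which by \eqref{eq:P} says $\delta\geq4d-R^2y$. Our assumption implies $\delta<2d$. Hence $\delta<2d<R^2y\leq R^2$, and so
\begin{equation}\label{eq:small}
|a\cdot a|\leq\tfrac12R^2,\qquad y=m+d\leq\mu .
\end{equation}
The normal component of $Y-V$ is
\[
(Y-V)^\perp=2\sqrt2\re\Big(\sum_{k\geq3}a_k^\perp z^k\Big)-2\sqrt2\re\big((\omega-1)az^2\big)-\sqrt2\re\big(\omega z\chi^\perp\big).
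\]
The first term has $L^2$ norm at most $2\sqrt{d-m_0}$, and $d-m_0=R^2d+y\gamma$. The third has norm at most $\sqrt{2\delta_\perp}$. By \eqref{eq:re} and \eqref{eq:small}, the squared norm of the second is at least $4(m-|a\cdot a|)\varepsilon^2\geq2(2m-R^2)\varepsilon^2$. Therefore
\begin{equation}\label{eq:eps}
\sqrt{2(2m-R^2)}\;\varepsilon\leq\beta+2\sqrt{R^2d+y\gamma}+\sqrt{2\delta_\perp}.
\end{equation}

\smallskip
\noindent\emph{Step 3: conclusion.}
Set
\[
c=\frac\mu{4m},\qquad Q=1+2\mu+\frac1c,\qquad W=\beta^2+\frac2\mu(R^2d+y\gamma)+2c\,\delta_\perp .
\]
Applying Cauchy--Schwarz to \eqref{eq:eps} gives $2(2m-R^2)\varepsilon^2\leq QW$. Since $R^2<m$ and $R^2+m\leq1$, we have $2R^2\leq\mu$ and $2R^2\leq1$. Hence
\[
R^2Q=R^2+\frac{4mR^2}\mu+2\mu R^2\leq R^2+2m+\mu=2\mu .
\]
It follows that
\[
\Big(\frac1c-1\Big)R^2\varepsilon^2=\frac{(2m-R^2)R^2\varepsilon^2}\mu\leq\frac{R^2Q}{2\mu}\,W\leq W .
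\]
Now use $2R\varepsilon\sqrt{2\delta_\top}\leq R^2\varepsilon^2/c+2c\,\delta_\top$ in \eqref{eq:basic}. We find $\delta+2c\,\delta_\top\geq4d+4\gamma+\beta^2-W$, that is,
\[
(1+2c)\,\delta\geq\Big(4-\frac{2R^2}\mu\Big)d+\Big(4-\frac{2y}\mu\Big)\gamma .
\]
The last term is nonnegative by \eqref{eq:small}. Since
\[
1+2c=\frac{R^2+4m}{2m},\qquad4-\frac{2R^2}\mu=\frac{2(R^2+4m)}\mu,
\]
we conclude that $\delta\geq4md/\mu$, a contradiction.
\end{proof}

\section{Thresholds for $J$-curves}\label{sec:J}
It remains to deduce Theorems C and D. We first describe the limits which arise under rescaling, and then treat the interior and boundary cases in turn.

\subsection{Limits}\label{sec:limits}
We use the graph estimates of \cite[Theorems 3 and 4]{F1}, in the following rescaled form. Over a compact subset of $M\setminus\partial M$ there are positive constants $s_0,c,C_1,C_2,\dots$ with this property. Suppose an intrinsic ball of radius $s\leq s_0$ in a $J$-curve has compact closure, and $|B|\leq1/s$ on it. Then the concentric ball of radius $cs$ lies in a coordinate graph over a disc, or over a half-disc with straight edge on $L$, whose derivatives of order $j$ are bounded by $C_js^{1-j}$. For minimal surfaces this is classical.

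In \cite{F1} the Lagrangian is totally geodesic, but the statement just given holds for any $L$. Indeed, by Frauenfelder's lemma \cite[Lemma 2.1]{F1} there is a second almost Hermitian metric $g'$ for which $L$ is Lagrangian and totally geodesic. The two Levi-Civita connections differ by a bounded tensor, so $|B^{g'}|\leq C(1+|B^g|)$. We may therefore apply the estimates with $g'$, at the cost of changing the constants.

Magnify $g$ by factors tending to infinity, in normal coordinates about points of a compact subset of $M\setminus\partial M$. Along a subsequence the ambient structure converges smoothly to that of $\C^n$, and $L$ either escapes to infinity or converges to an affine Lagrangian plane. Let $(\Sigma_k,\xi_k)$ be connected pointed curves in these metrics, with $\xi_k$ mapped into a bounded set. Suppose $\rho_k:\Sigma_k\to[0,1)$ is proper and $1$-Lipschitz, and that
\begin{equation}\label{eq:bound}
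|B|\leq\frac C{1-\rho_k},\qquad\sup_k\rho_k(\xi_k)<1 .
\end{equation}
The graph estimates, Arzel\`a--Ascoli and a diagonal argument give a subsequence with a \emph{pointed limit} $(\Sigma,\xi)$. This is a connected immersed holomorphic curve in $\C^n$ whose boundary, if any, lies on the limit plane. Each compact subdomain of $\Sigma$ embeds in $\Sigma_k$ for large $k$, in such a way that the immersions converge smoothly and $\rho_k$ converges to a function $\rho<1$. In particular
\[
\E(\Sigma)\leq\liminf\E(\Sigma_k).
\]
The limit satisfies $|B|\leq C/(1-\rho)$. It is also \emph{relatively complete}: for each $s<1$, the intrinsic balls of some fixed radius about points of $\{\rho\leq s\}$ have compact closure. In the same way, relatively compact intrinsic balls with bounded $|B|$ and radii tending to infinity have a complete pointed limit.

We have assumed no area bound, so we must check that Theorem A applies to such limits.

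\begin{lemma}\label{lem:proper}
Let $u:\Sigma\to\mathcal B_1(0)\subset\R^N$ be a connected minimal surface without boundary which is relatively complete for $\rho=|u|$. Suppose $|B|\leq C/(1-\rho)$, $\E(\Sigma)<\infty$ and $u(\zeta)=0$. Then $S_s(\zeta)$ has compact closure for every $s<1$.
\end{lemma}

\begin{proof}
Otherwise choose $\xi_j\in S_s(\zeta)$ leaving every compact set, and take a pointed limit $\Sigma'$ of $(\Sigma,\xi_j)$ as above. By relative completeness, for any $s'<1$ the points joined to a compact set by paths of bounded length in $\{\rho\leq s'\}$ form a relatively compact set. Hence the copies in $\Sigma$ of a compact subdomain of $\Sigma'$ also leave every compact set. Since $\E(\Sigma)<\infty$, the limit $\Sigma'$ has $B=0$. Being relatively complete, it is the intersection of an affine plane with $\mathcal B_1(0)$.

Fix $s'\in(s,1)$. For large $j$, the copy in $\Sigma$ of the closed disc $\Sigma'\cap\overline{\mathcal B_{s'}(0)}$ contains $\xi_j$, and $\rho>s$ on its boundary. This compact disc therefore contains the connected set $S_s(\zeta)$, which is a contradiction.
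\end{proof}

\subsection{Interior case}
\begin{proof}[Proof of Theorem C]
Suppose the first inequality fails for a sequence of curves, points $\zeta_k$ and radii $r_k\to0$. Rescale the metric by $r_k^{-2}$. Let $\Sigma_k$ be the resulting extrinsic unit ball about $\zeta_k$, let $\rho_k$ be the extrinsic distance from $\zeta_k$, and let $t_k=|B(\zeta_k)|$. Then
\[
\E(\Sigma_k)<\Phi(t_k)-\eta<4\pi-\eta .
\]

We claim that \eqref{eq:bound} holds with $\xi_k=\zeta_k$. Let $(1-\rho_k)|B|$ attain its maximum $\lambda_k$ at $\zeta_k'$, and suppose $\lambda_k\to\infty$ along a subsequence. Rescale again so that $|B(\zeta_k')|=1$. Then $|B|\leq2$ on the intrinsic ball of radius $\lambda_k/2$ about $\zeta_k'$, and this ball lies in $\Sigma_k$. The pointed limit is complete and nonflat, with total curvature at most $4\pi-\eta$. This contradicts Theorem B as $r\to\infty$, and the claim follows.

Passing to a subsequence, $t_k\to t<\infty$ and $(\Sigma_k,\zeta_k)$ has a pointed limit $(\Sigma,\zeta)$, with $|B(\zeta)|=t$ and $\E(\Sigma)\leq\Phi(t)-\eta$. By Lemma \ref{lem:proper} and Theorem A, $\E(\Sigma)\geq\Phi(st)$ for every $s<1$. This is a contradiction.

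For the second inequality, let $\Sigma_k$ be the intrinsic ball and $\rho_k$ the intrinsic distance. In the limit, $\mathcal D_s(\zeta)$ has compact closure for $s<1$ by relative completeness, and Theorem B gives the contradiction.

To prove optimality, take normal coordinates at an interior point of $M$ in which $J(0)=i$. After dilation by $1/r$, a map $v$ is $J$-holomorphic if $\bar\partial v=\mathcal A(rv)\overline{\partial v}$, where $\mathcal A$ is a smooth matrix function with $\mathcal A(0)=0$. Let $v_0(z)=(z,\frac t4z^2,0,\dots,0)$ on $|z|\leq2$. Let $\mathcal T:C^{1,1/2}\to C^{2,1/2}$ be the Cauchy--Green right inverse of $\bar\partial$ on this disc. For small $r$, the contraction principle solves
\[
v=v_0+\mathcal T\big(\mathcal A(rv)\overline{\partial v}\big),
\]
and the solutions tend to $v_0$ in $C^{2,1/2}$ as $r\to0$. They are smooth immersed $J$-curves on $|z|<2$. By Section \ref{sec:parabola}, $r|B(0)|\to t$, $\E(S_r(0))\to\Phi(t)$ and $\E(\mathcal D_r(0))\to\Psi(t)$.
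\end{proof}

\subsection{Lagrangian boundary case}
\begin{proof}[Proof of Theorem D]
We argue by contradiction as before. Now $\E(\Sigma_k)<2\pi-\eta$, and the limits may have boundary. A limit without boundary is treated exactly as in the interior case. If a limit $\Sigma$ has boundary, then after a unitary motion that boundary lies on $\R^n\subset\C^n$. Schwarz reflection extends $\Sigma$ to an immersed holomorphic curve $\widehat\Sigma$ without boundary, its double, and $\E(\widehat\Sigma)=2\E(\Sigma)$.

In the blow-up step, the double is complete and nonflat with total curvature at most $4\pi-2\eta$. This contradicts Theorem B. So \eqref{eq:bound} holds, and we obtain a pointed limit $(\Sigma,\zeta)$ with $|B(\zeta)|=t$.

Consider first the intrinsic inequality, where $\E(\Sigma)\leq\frac12\Psi(t)-\eta$. The folding map $\widehat\Sigma\to\Sigma$ does not increase distances. So for $s<1$ the intrinsic ball of radius $s$ about $\zeta$ in $\widehat\Sigma$ lies in the double of $\mathcal D_s(\zeta)$, and has compact closure. Theorem B gives $2\E(\Sigma)\geq\Psi(st)$, a contradiction as $s\to1$.

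For the extrinsic inequality, $\E(\Sigma)\leq\frac12\Phi(t)-\eta$. The centers lie on $L$, so the limit plane passes through the center of the unit ball, and reflection in it preserves the distance to the center. Hence $\widehat\Sigma$ satisfies the hypotheses of Lemma \ref{lem:proper}. Theorem A gives $2\E(\Sigma)\geq\Phi(st)$, again a contradiction as $s\to1$.

The equality statement was verified in Section \ref{sec:parabola}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} M. T. Anderson, \emph{Curvature estimates for minimal surfaces in $3$-manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 89--105.
\bibitem{BdC} J. L. Barbosa and M. do Carmo, \emph{Stability of minimal surfaces and eigenvalues of the Laplacian}, Math. Z. \textbf{173} (1980), 13--28.
\bibitem{BT} T. Bourni and G. Tinaglia, \emph{Curvature estimates for surfaces with bounded mean curvature}, arXiv:1007.3425.
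\bibitem{CO} S.-S. Chern and R. Osserman, \emph{Complete minimal surfaces in euclidean $n$-space}, J. Analyse Math. \textbf{19} (1967), 15--34.
\bibitem{CS} H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. \textbf{81} (1985), 387--394.
\bibitem{Dy} K. M. Dyakonov, \emph{A reverse Schwarz--Pick inequality}, Comput. Methods Funct. Theory \textbf{13} (2013), 449--457.
\bibitem{F1} J. W. Fish, \emph{Estimates for $J$-curves as submanifolds}, arXiv:0912.4445.
\bibitem{F2} J. W. Fish, \emph{Target-local Gromov compactness}, arXiv:0912.4435.
\bibitem{FK} F. Forstneri\v c and D. Kalaj, \emph{Schwarz--Pick lemma for harmonic maps which are conformal at a point}, Anal. PDE \textbf{17} (2024), 981--1003.
\bibitem{Ka} D. Kalaj, \emph{Boundary Schwarz lemmas for holomorphic and conformal minimal disks}, arXiv:2509.09471.
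\bibitem{KM} D. Kalaj and P. Melentijevi\'c, \emph{Gaussian curvature conjecture for minimal graphs}, arXiv:2111.14687.
\bibitem{KZ} D. Kalaj and J.-F. Zhu, \emph{The Nitsche--Hopf conjecture for minimal graphs}, arXiv:2605.10140.
\bibitem{Mo} R. Montgomery, \emph{Isoholonomic problems and some applications}, Comm. Math. Phys. \textbf{128} (1990), 565--592.
\bibitem{Os} R. Osserman, \emph{A sharp Schwarz inequality on the boundary}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3513--3517.
\bibitem{Ru} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, 1980.
\bibitem{Su} T. Suzuki, \emph{Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{9} (1992), 367--397.
\bibitem{W1} B. White, \emph{Curvature estimates and compactness theorems in $3$-manifolds for surfaces that are stationary for parametric elliptic functionals}, Invent. Math. \textbf{88} (1987), 243--256.
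\bibitem{W2} B. White, \emph{Lectures on minimal surface theory}, arXiv:1308.3325.
\bibitem{Z} Z. Zhang, \emph{Area bounds for the genus and total curvature of simple pseudoholomorphic curves}, arXiv:2611.39204.
\end{thebibliography}
\end{document}
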